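# Exact limits for tracking and learning volatility from prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe about $n$ prices on a fixed time interval. The hidden log-variance is a fractional Brownian motion with arbitrary Hurst index $H\in(0,1)$, correlated with the price. We prove that this model is locally asymptotically normal in the Hurst index, the volatility of volatility and the leverage. We compute the Fisher information and construct an efficient estimator. We also prove that the optimal nonlinear filter is asymptotically Gaussian in total variation, and we find its exact asymptotic error. Without leverage, the Gaussian approximation extends to trading times whose intensity depends on the volatility.

## 1. Introduction

### 1.1 Previous results

Cvitanić, Liptser and Rozovskii [7], following Frey and Runggaldier [8], derived the exact filter for a hidden Markov volatility when prices are seen at random times. Their recursion takes the volatility dynamics as known, and it does not say how accurate the filter is. Two questions remain. How well can volatility be tracked, and how well can its dynamics be learned? Today both must also be asked for rough, non-Markov volatility [10].

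*Tracking.* For diffusive volatility, Nelson and Foster [14] found the best filter within the ARCH class. Exact asymptotics of the optimal filter are known for signals in Gaussian white noise: see [17] for diffusions and [1, 4] for linear fractional models.

*Learning.* The optimal rate is $n^{-1/4}$ for diffusive volatility [13]. For the Hurst index it is $n^{-1/(4H+2)}$. This was proved by Rosenbaum [18] for $H>1/2$, and by Chong, Hoffmann, Liu, Rosenbaum and Szymanski [5] in the rough case without leverage. Central limit theorems are known for particular estimators [3, 6, 21, 22]. Local asymptotic normality (LAN), and hence the optimal variance, is known for related models in which the observations are Gaussian [2, 11, 19].

To our knowledge, LAN has not been proved for the price model itself on a fixed horizon, even for $H=1/2$ without leverage. Nor has the error of the optimal filter been found for rough volatility. We solve both problems for all $H\in(0,1)$, with leverage.

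### 1.2 The model

Let $B,B^\perp$ be independent two-sided Brownian motions. Write $B(f)=\int f\,dB$ and $\hat f(\omega)=\int e^{i\omega s}f(s)\,ds$. Put $\alpha=H+\frac12$, $\nu=1/(2H+1)$ and
$$\kappa_t(s)=\frac{(t-s)_+^{\alpha-1}-(-s)_+^{\alpha-1}}{\Gamma(\alpha)},\qquad \hat\kappa_t(\omega)=(e^{i\omega t}-1)(i\omega)^{-\alpha}.$$
The log-price $X$ and the log-variance $V$ are
$$X_t=\int_0^te^{V_s/2}\,dB_s,\qquad V_t=v_0+\eta\big(\rho B+\sqrt{1-\rho^2}\,B^\perp\big)(\kappa_t),$$
where $\eta>0$ and $|\rho|<1$. This is the model of [5, 10] with leverage. We use the coordinates
$$b=\eta\sqrt{1-\rho^2},\qquad \beta=\rho/\sqrt{1-\rho^2},\qquad \theta=(H,\log b,\beta)\in\Theta=(0,1)\times\mathbb R^2 .$$

We observe $X$ at times $0=\tau_0<\tau_1<\cdots$ in $[0,1]$, which depend on $n$. We assume that for every $\gamma>0$, all large $n$ and all intervals $A\subset[0,1]$,
$$\big|\#\{i:\tau_i\in A\}-n|A|\big|\le n^\gamma(1+n|A|)^{1/2}.\tag{S}$$
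This holds for $\tau_i=i/n$. By Bernstein's inequality it also holds almost surely for independent Poisson sampling at rate $n$, in which case we condition on the times. Let $P^n_\theta$ be the law of the data, and let $\mathcal G^n_t$ be the $\sigma$-field of the data up to time $t$.

### 1.3 New results

Define
$$N_n(\theta)=\Big(\frac{nb^2}{2}\Big)^{\nu},\qquad \Gamma_n(\theta)=N_n^{-1/2}\begin{pmatrix}1&0&0\\ \log N_n&1&0\\0&0&1\end{pmatrix},\qquad q(\omega)=\frac1{1+|\omega|^{2\alpha}}.$$
For $a\in\mathbb R^3$ put
$$\Lambda_2(\omega)=a_2-a_1\log(i\omega),\qquad \Lambda_1(\omega)=a_3+\beta\Lambda_2(\omega).\tag{1.1}$$
Define the positive definite matrix $\mathcal I=\mathcal I(\theta)$ by
$$a^\top\mathcal Ia=\frac1{2\pi}\int_{\mathbb R}\Big(q|\Lambda_1|^2+2q^2(\operatorname{Re}\Lambda_2)^2\Big)d\omega.\tag{1.2}$$

**Theorem 1 (learning).**

(i) For every $\theta\in\Theta$ there are statistics $\Delta_n(\theta)$ such that, under $P_\theta^n$, we have $\Delta_n(\theta)\Rightarrow\mathcal N(0,\mathcal I)$ and, whenever $a_n\to a$,
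$$\log\frac{dP^n_{\theta+\Gamma_n(\theta)a_n}}{dP^n_\theta}=a^\top\Delta_n(\theta)-\tfrac12a^\top\mathcal Ia+o_P(1).$$

(ii) There is an estimator $\hat\theta_n$, which does not use $v_0$, such that for every $\theta\in\Theta$,
$$\Gamma_n(\theta)^{-1}(\hat\theta_n-\theta)=\mathcal I^{-1}\Delta_n(\theta)+o_P(1).$$

The corresponding statements hold in the submodels where $H$ or $\rho$ is known.

By the Hájek–Le Cam convolution theorem [20, Ch. 8], $\hat\theta_n$ is efficient. In particular $\sqrt{N_n}(\hat H_n-H)\Rightarrow\mathcal N(0,1/\mathcal I_H)$, where
$$\mathcal I_H=\frac{\nu}{\sin\pi\nu}\left\{2\nu^2(1-\nu)\Big[\frac{\pi^2}{\sin^2\pi\nu}-\frac1{(1-\nu)^2}\Big]+\frac{\pi^2\rho^2}{1-\rho^2}\Big[\frac{\nu^2}{\sin^2\pi\nu}+\frac14\Big]\right\}.$$
To obtain this formula, minimize (1.2) subject to $a_1=1$ and differentiate the identity $\int_0^\infty\omega^{z-1}q^k\,d\omega=\nu\,\mathrm{Beta}(\nu z,k-\nu z)$ at $z=1$.

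Leverage can supply most of the information about roughness. At $H=0.1$ and fixed $\eta$, passing from $\rho=0$ to $\rho=-0.7$ divides the optimal asymptotic variance of $\hat H_n$ by about 21.

If $H=1/2$ is known, the optimal variances at rate $n^{1/4}$ are $2\sqrt2\,\eta\sqrt{1-\rho^2}$ for $\eta$ and $2\sqrt2\,(1-\rho^2)^{3/2}/\eta$ for $\rho$.

**Theorem 2 (tracking).** Fix $\theta$ and $t\in(0,1]$. Put
$$\hat V_t=E[V_t\mid\mathcal G^n_t],\qquad p_H=\frac1{\sin\pi\nu},\qquad \Sigma_n=p_H\,b^{2\nu}(2/n)^{1-\nu}.$$
Then
$$\frac{E(V_t-\hat V_t)^2}{\Sigma_n}\to1,\qquad E\big\|\mathrm{Law}(V_t\mid\mathcal G^n_t)-\mathcal N(\hat V_t,\Sigma_n)\big\|_{TV}\to0 .$$
The filters (7.2), built from moving averages of returns and squared returns, come arbitrarily close to this error.

The next theorem treats informative trading times, as in [7, 8].

**Theorem 3 (Cox times).** Let $\rho=0$ and $dX=e^{\psi(V)/2}dB$. Given $(V,B)$, let the observation times be Poisson with intensity $n\lambda(V_t)$, where $\lambda=e^\ell$. Assume that $\psi,\ell\in C^2$ have bounded first and second derivatives and that $\psi'>0$. Put
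$$J=\lambda\big(\tfrac12\psi'^2+\ell'^2\big).$$
For each $t\in(0,1]$ there are $\mathcal G_t^n$-measurable $\tilde V_n$ such that
$$E\Big\|\mathrm{Law}(V_t\mid\mathcal G^n_t)-\mathcal N\Big(\tilde V_n,\;p_Hb^{2\nu}\big(nJ(\tilde V_n)\big)^{\nu-1}\Big)\Big\|_{TV}\to0 .$$

For example, if trading intensity is proportional to variance, the times of trades contribute twice as much to $J$ as their prices do.

**Proposition 4 (drifts).** Replace the law of $(V,X)$ on $[0,1]$ by any absolutely continuous law that does not depend on $n$, and keep the sampling mechanism. Then the limit law of $\hat\theta_n$ is unchanged. So are the total variation statements of Theorems 2 and 3, with the same centering statistics.

By Girsanov's theorem this covers price drifts $\mu(V_t)\,dt$ with $\mu$ locally bounded. For $H=1/2$ it also covers Lipschitz drifts in $V$, such as mean reversion.

We do not treat jumps or microstructure noise, and Theorem 1 does not cover Cox times. The results are asymptotic, and convergence may be slow for small $H$.

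### 1.4 Method

On the time scale $1/N_n$, local linear functionals of the noise split into two families. Those in the first can be computed from prices, up to a small error. Those in the second are, up to a small error, divergences of vector fields on Wiener space that leave every observed price fixed. Conditioning on the data therefore acts asymptotically as an explicit projection, and we never have to expand the likelihood.

Representing a score as a conditional divergence goes back to Gobet [12]. The Stein argument follows [15], and the non-diagonal rate matrix follows [2].

## 2. Preliminaries

### 2.1 Rescaling

In Sections 2–5 the true parameter is $\theta_n\to\theta$, and $N$ is any sequence with $N/N_n(\theta_n)\to1$. We omit the index $n$ on $H,b,\beta$. Put
$$m=n/N,\qquad \varepsilon=bN^{-H},\qquad \varsigma=\varepsilon\sqrt{m/2}\to1,\qquad \varrho=m^{-1/2}+m^{-H}.$$
Then $\varepsilon^2n\asymp N$ and $\varepsilon m^{-H}\asymp n^{-H}$.

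Let $x_i=N\tau_i$, $I_i=(x_i,x_{i+1}]$, $e_i=|I_i|^{-1/2}1_{I_i}$ and $\zeta_i=B(e_i)$. By Brownian scaling we may work on $[0,N]$ with
$$V_x=v_0+\varepsilon U_x,\qquad U_x=(\beta B+B^\perp)(\kappa_x),\qquad \sigma_x=e^{V_x/2}.$$
The data are the normalized returns
$$r_i=\frac{X_{\tau_{i+1}}-X_{\tau_i}}{\sqrt{\tau_{i+1}-\tau_i}}=|I_i|^{-1/2}\int_{I_i}\sigma\,dB .$$

For a test function $f$, write $f_x=f(\cdot-x)$. Hilbert norms are written $|\cdot|$. The constant $R$ is large compared with the supports of the compactly supported test functions in use.

By (S), $|I_i|\le n^{o(1)}/m$, and each unit interval contains $m(1+o(1))$ points $x_i$. Suppose $F$ maps an interval $A\subset[0,N]$ of bounded length into a Banach space, with supremum norm and $H$-Hölder constant at most 1. Then
$$\Big\|\frac1m\sum_{x_i\in A}F(x_i)-\int_AF\Big\|\le n^{o(1)}\varrho.\tag{2.1}$$
Indeed, approximate $F$ by dyadic step functions down to mesh $1/m$. By (S), level $l$ contributes at most $n^{o(1)}2^l2^{-lH}(m2^l)^{-1/2}$. The final approximation error is $O(m^{-H})$.

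### 2.2 Malliavin calculus

We use the derivative $D$ and the divergence $\delta$ of $(B,B^\perp)$, and write $D_uG=\langle DG,u\rangle$. The following facts are standard [16, Ch. 1]:
$$E[D_uG]=E[G\delta(u)],\qquad \delta(Gu)=G\delta(u)-D_uG,\qquad E\delta(u)^2\le E|u|^2+E|Du|^2 .$$
Also, $\delta$ is continuous from $\mathbb D^{k+1,p}$ to $\mathbb D^{k,p}$. On polynomials of bounded degree, all Sobolev norms are equivalent to the $L^2$ norm. These facts hold for Hilbert-valued variables too.

We use three order symbols, all uniform in auxiliary indices.

- $G=O_*(A)$ means that $\|G\|_{k,p}\le n^{o(1)}A$ for all $k,p$.
- $G=o_*(A)$ means that $G=O_*(n^{-\gamma}A)$ for some $\gamma>0$.
- $G=\tilde O(A)$ means that $\|G\|_{L^p}\le n^{o(1)}A$ for all $p<\infty$.

These bounds multiply. Moreover, suppose that $(F_i)_i=O_*(A)$ in an $\ell^2$ sum of $O(n)$ spaces and that each $G_i=O_*(A')$. Then
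$$(\langle G_i,F_i\rangle)_i=O_*(AA')\quad\text{in }\ell^2.\tag{2.2}$$
To see this, use Leibniz's rule and bound $\max_i|D^jG_i|$ by high moments.

Gaussian moments give $\sigma_x^{\pm1}=O_*(1)$ and $\sigma_y/\sigma_x-1=O_*(\varepsilon|y-x|^H)$. Let $\bar\sigma_i$ be the average of $\sigma$ on $I_i$. Since Itô integrals are divergences,
$$\bar\sigma_i^{\pm1}=O_*(1),\qquad r_i/\bar\sigma_i-\zeta_i=O_*(n^{-H}),\qquad r_i/\sigma_{x_i}-\zeta_i=O_*(n^{-H}).\tag{2.3}$$

### 2.3 Dependence between intervals

**Lemma 1.** Let $A_1,\dots,A_M$ be disjoint intervals. Let $P_j$ be the projection onto the closed span $\mathcal H_j$ of $\{\kappa_x-\kappa_y:x,y\in A_j\}$. With $C_M=CM^{(4H-2)_+}$,
$$\sum_j|P_jk|^2\le C_M|k|^2\qquad(k\in L^2(\mathbb R)).$$
If $F_j$ depends only on the increments of $(B,U)$ in $A_j$, then $\operatorname{Var}\sum_jF_j\le C_M\sum_j\operatorname{Var}F_j$.

*Proof.* By duality, the first claim says that $|\sum f_j|^2\le C_M\sum|f_j|^2$ for $f_j\in\mathcal H_j$. By density we may take $\hat f_j=(i\omega)^{1-\alpha}\hat s_j$, where $s_j$ is a step function supported in $A_j$. Then $|f_j|^2=\frac1{2\pi}\int|\omega|^{1-2H}|\hat s_j|^2$.

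For $H<1/2$ this squared norm is a constant times $\iint|s(x)-s(y)|^2|x-y|^{2H-2}dx\,dy$. At each $(x,y)$ at most two of the differences $s_j(x)-s_j(y)$ are nonzero, so the constant 2 works.

For $H=1/2$ the constant is 1. For $H\ge3/4$ the trivial constant $M$ suffices.

At $H=3/4$, multiplication by the indicator of an interval is uniformly bounded in this norm, because the Hilbert transform is bounded on $L^2(|\omega|^{-1/2}d\omega)$. Thus $(s_j)\mapsto\sum1_{A_j}s_j$ has squared norm 1 at $H=1/2$ and at most $CM$ at $H=3/4$. Stein–Weiss interpolation of weighted $L^2$ spaces gives $(CM)^{4H-2}$ in between.

The increments of $(B,U)$ in $A_j$ span the space $E_j=\{(h+\beta f,f):h\in L^2(A_j),\ f\in\mathcal H_j\}$. These spaces satisfy the same inequality with a larger $C$. So do their tensor products with any fixed Hilbert space. The $l$-th chaos kernel of $F_j$ lies in $E_j^{\otimes l}$, and summing over $l\ge1$ proves the second claim. ∎

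## 3. Vector fields with a prescribed effect on the data

For $h=\sum h_ie_i$ and $k\in L^2(\mathbb R)$, put $[h,k]=(h,\,k-\beta h)$. This direction moves $\zeta_i$ by $h_i$ and moves $U_x$ by $\langle\kappa_x,k\rangle$.

Let $\Lambda=(\Lambda_1,\Lambda_2)$ satisfy $\Lambda(-\omega)=\overline{\Lambda(\omega)}$ and $|\Lambda(\omega)|\le C(1+|\log|\omega||)$. Define
$$U^\Lambda_x=B(\kappa^1_x)+B^\perp(\kappa_x^2),\qquad \hat\kappa^l_x=\Lambda_l\hat\kappa_x .$$

Differentiate in $\theta$ in the direction $(a_1,\,a_2+a_1\log N,\,a_3)$, keeping $N$ and the Brownian motions fixed. The derivatives exist in every $L^p$. With $\Lambda$ from (1.1), they are
$$\dot V=\varepsilon U^\Lambda,\qquad \dot r_i=\frac\varepsilon2|I_i|^{-1/2}\int_{I_i}\sigma U^\Lambda\,dB.$$
This $U^\Lambda$ is adapted, and its increments within $I_i$ are $O_*(m^{-H})$. Hence
$$\dot r_i=\tfrac\varepsilon2\,r_iU^\Lambda_{x_i}+O_*(n^{-H}).\tag{3.1}$$

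The next lemma turns an approximate solution of $D_ur=0$ or $D_ur=\dot r$ into an exact one.

**Lemma 2.** Let $h,k$ be random. Consider either of the following cases:

(a) $A=A_n>0$ is arbitrary and $Z_i=\langle\kappa_{x_i},k\rangle$;

(b) $A=\sqrt N$ and $Z_i=\langle\kappa_{x_i},k\rangle-U^\Lambda_{x_i}$, with $\Lambda$ from (1.1).

Suppose that
$$k=O_*(A),\qquad(\varepsilon Z_i)_i=O_*(A),\qquad\big(h_i+\tfrac\varepsilon2\zeta_iZ_i\big)_i=o_*(A).$$
Then there is a field $u=[h+h',k]$ with $h'=o_*(A)$ such that $D_ur=0$ in case (a), and $D_ur=\dot r$ in case (b). The same holds with $i$ restricted to any subset of the indices.

*Proof.* Differentiating the Itô integral gives
$$\frac{D_{[h,k]}r_i}{\bar\sigma_i}=h_i+\frac\varepsilon2\frac{r_i}{\bar\sigma_i}\langle\kappa_{x_i},k\rangle+\langle G_i,k\rangle,\qquad G_i=\frac{\varepsilon}{2\bar\sigma_i|I_i|^{1/2}}\int_{I_i}\sigma_y(\kappa_y-\kappa_{x_i})\,dB_y .$$
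Here $G_i=O_*(n^{-H})$ takes values in the space $\mathcal H_i$ of the interval $I_i$. So $\langle G_i,k\rangle=\langle G_i,P_ik\rangle$. Lemma 1 and (2.2) give
$$(\langle G_i,k\rangle)_i=O_*\big(n^{(2H-1)_+-H}A\big)=o_*(A).$$

In case (a), (2.3) and the hypotheses now show that $(D_{[h,k]}r_i/\bar\sigma_i)_i=o_*(A)$. In case (b) the same holds for $((D_{[h,k]}r_i-\dot r_i)/\bar\sigma_i)_i$, because the remainder in (3.1) has $\ell^2$ size $n^{1/2-H}\asymp m^{-H}\sqrt N$.

Let $(h'_i)$ be minus this residual. Since $D_{[h',0]}r_i=\bar\sigma_ih'_i$, the residual is removed exactly. ∎

For a triple of functions $f=(f_1,f_2,f_3)$, define
$$L(f)=B(f_1)+B^\perp(f_2)+\xi(f_3),\qquad \xi(\varphi)=\frac\varepsilon2\sum_i\varphi(x_i)(\zeta_i^2-1).$$
The three terms are uncorrelated, and $E\xi(\varphi)^2=\varsigma^2m^{-1}\sum_i\varphi(x_i)^2$.

For $g\in C_c^\infty$, let $\partial^\alpha g$ have Fourier transform $(-i\omega)^\alpha\hat g$. Then $\langle\kappa_y,\partial^\alpha g\rangle=g(y)-g(0)$. Put
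$$\mathbf n(g)=(0,\ \partial^\alpha g,\ -g).$$

Let $S$ be convolution with $\frac121_{[-1,1]}$. For $N^{1/4}\le x\le N$ set
$$h^x=-\frac\varepsilon2\sum_ig(x_i-x)\zeta_ie_i,\qquad k^x=(\partial^\alpha g)_x+\beta(1-S)h^x .$$
Then
$$[h^x,k^x]=\big(h^x,(\partial^\alpha g)_x\big)-\beta(0,Sh^x),\qquad \delta\big(h^x,(\partial^\alpha g)_x\big)=L(\mathbf n(g)_x).\tag{3.2}$$
Moreover, for $y\ge0$,
$$Sh^x(y)=O_*(\varepsilon)1_{|y-x|\le R},\qquad \langle\kappa_y,k^x\rangle=g(y-x)+O_*\big(\varepsilon(1+|y-x|)^{-3/2}\big).\tag{3.3}$$

To check (3.3), note that for deterministic $f$ the variable $\langle f,h^x\rangle$ is Gaussian with variance at most $C\varepsilon^2\int_{x-R}^{x+R}f^2$. This gives the first bound. For $s>1$ we have $(1-S)\kappa_y(s)=\Psi(y-s)$, where $\Psi=(1-S)(\cdot)_+^{\alpha-1}/\Gamma(\alpha)$. The function $\Psi$ is locally square integrable and is $O(|s|^{\alpha-3})$ at infinity. Since $\alpha<3/2$, the second bound follows.

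## 4. Functionals that can be computed from prices

Let $c_x$ be the mean of $r_i^2$ over $x_i\in[x-2,x-1]$. For $\chi,\varphi\in C_c^\infty$ define the statistics
$$\hat B_x(\chi)=\sum_i\chi(x_i-x)\frac{|I_i|^{1/2}r_i}{\sqrt{c_x}},\qquad \hat y_x(\varphi)=\frac1{\sqrt{2m}}\sum_i\varphi(x_i-x)\Big(\frac{r_i^2}{c_x}-1\Big).$$

**Lemma 3.** Uniformly over $x\in[R,N]$ for which the supports of $\chi_x,\varphi_x$ are covered by the intervals $I_i$,
$$\hat B_x(\chi)=B(\chi_x)+\tilde O(\varrho),\qquad \hat y_x(\varphi)=\frac{\xi(\varphi_x)}\varsigma+\frac\varsigma\varepsilon\int\varphi_x\,(V-\log c_x)+\tilde O(\varrho).$$

*Proof.* Given the process $\beta B+B^\perp$, the $r_i$ are independent Gaussians with variances at least $(1+\beta^2)^{-1}\inf e^V$. By Anderson's inequality, their means can only reduce the probability that $c_x$ is small. Comparison with a chi-square variable, together with Fernique's theorem for $\sup|V|$, shows that each negative moment of $c_x$ is bounded for large $n$.

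By (2.3), $c_xe^{-V_x}=1+\tilde O(\varepsilon)$. Therefore $V_y-\log c_x=\tilde O(\varepsilon)$ for $|y-x|\le R$.

Write $\hat B_x(\chi)$ as $\sigma_{x-R}c_x^{-1/2}$ times an Itô integral. The prefactor is $1+\tilde O(\varepsilon)$, and the integrand is $\chi_x+\tilde O(\varepsilon)$ on a window of bounded length. This proves the first claim.

Next, (2.3) gives
$$\frac{r_i^2}{c_x}-1=(\zeta_i^2-1)+(V_{x_i}-\log c_x)+(\zeta_i^2-1)(V_{x_i}-\log c_x)+\tilde O(\varepsilon\varrho).$$
After summation, the first two terms give the stated main terms, by (2.1). In the third term, split $V_{x_i}-\log c_x$ at $V_{x-R}$. One part sums to a martingale that is a polynomial of degree three with $L^2$ norm $O(\varepsilon)$. The other sums to $(V_{x-R}-\log c_x)\,\xi(\varphi_x)/\varsigma=\tilde O(\varepsilon)$. ∎

Call $(\chi,\varphi)$ *admissible* if $\chi\in C_c^\infty$ and $\varphi$ is the second derivative of a function in $C_c^\infty$. Let $\varphi^\sharp$ have Fourier transform $(i\omega)^{-\alpha}\hat\varphi$. Put
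$$\mathbf o(\chi,\varphi)=(\chi+\beta\varphi^\sharp,\ \varphi^\sharp,\ \varphi),\qquad \hat L_x(\chi,\varphi)=\hat B_x(\chi)+\hat y_x(\varphi).$$
Then $L(\mathbf o_x)=B(\chi_x)+\int\varphi_xU+\xi(\varphi_x)$. So Lemma 3 gives
$$\hat L_x=L(\mathbf o^{(n)}_x)+\tilde O(\varrho),\qquad \mathbf o^{(n)}=(\chi+\varsigma\beta\varphi^\sharp,\ \varsigma\varphi^\sharp,\ \varphi/\varsigma).\tag{4.1}$$
Both $\hat L_x$ and $L(\mathbf o^{(n)}_x)$ depend only on the increments of $(B,U)$ in $[x-R,x+R]$.

## 5. The score

Let $A_N=[N^{1/4},N-N^{1/4}]$. Consider real triples $f$ with $\hat f_1,\hat f_2\in L^2\cap L^4$ and $f_3\in C_c^\infty$. For two such triples define
$$Q(f,f')=N^{-1/2}\int_{A_N}\big(L(f_x)L(f'_x)-E[L(f_x)L(f'_x)]\big)dx .$$

**Lemma 4.** We have
$$EQ(f,f')^2\to\frac1{2\pi}\int\Big(|\hat f|^2|\hat f'|^2+\big(\hat f\cdot\overline{\hat f'}\big)^2\Big)d\omega\ \le\ \|\hat f\|_{L^4}^2\|\hat f'\|_{L^4}^2 .$$
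The triples may depend on $n$, provided the transforms of their first two components converge in $L^2\cap L^4$ and their third components are convergent multiples of fixed functions.

*Proof.* The covariance of $L(f_x)$ and $L(f'_y)$ is $\langle f_x,f'_y\rangle+o(1)1_{|x-y|\le2R}$. The main term is a square integrable function of $x-y$, by the $L^4$ assumption. Hence the two pair terms in $\operatorname{Cov}(L(f_x)L(f'_x),L(f_y)L(f'_y))$ give the stated limit, by dominated convergence and Plancherel's identity.

It remains to bound the fourth cumulant. The variable $\xi(\varphi_x)$ is a centered Gaussian quadratic form. Its operator has norm $O(\varepsilon)$ and rank $O(m)$, and it is supported in $[x-R,x+R]$. A joint cumulant of four factors vanishes unless two or four of them are of type $\xi$.

If such factors occur at both $x$ and $y$, the cumulant is $O(\varepsilon^2)1_{|x-y|\le2R}$. If they occur only at $x$, it is at most $C\varepsilon^2\int_{x-R}^{x+R}(|f_y|^2+|f'_y|^2)$, and the remaining case is symmetric. Integrating over $x,y$ gives $O(N\varepsilon^2)=o(N)$. ∎

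By bilinearity, we may therefore replace $\theta_n,\varsigma$ by their limits inside the arguments $\mathbf n$ and $\mathbf o^{(n)}$ of $Q$.

A *quadratic statistic* is a statistic built from two admissible pairs as
$$T=N^{-1/2}\int_{A_N}\hat L_x(\chi,\varphi)\,\hat L_x(\chi',\varphi')\,dx .$$

**Lemma 5.** The following limits hold in $L^2$.

(a) $E[Q(f,\mathbf n(g))\mid r]\to0$ for every triple $f$ and every $g\in C_c^\infty$.

(b) $T-ET-Q(\mathbf o(\chi,\varphi),\mathbf o(\chi',\varphi'))\to0$.

*Proof.* (a) Put $G_x=L(f_x)=O_*(1)$, $h=\int_{A_N}G_xh^xdx$ and $k=\int_{A_N}G_xk^xdx$. Then
$$h_i=-\tfrac\varepsilon2\zeta_iZ_i^\circ,\qquad Z^\circ_i=\int_{A_N}G_xg(x_i-x)\,dx=O_*(1).$$
By (3.3), $\langle\kappa_{x_i},k\rangle=Z_i^\circ+O_*(\varepsilon)$ and $Sh=O_*(\varepsilon\sqrt N)$. Convolution with $\partial^\alpha g$ is bounded on $L^2$, so $k=O_*(\sqrt N)$.

Lemma 2(a) gives a field $u$ with $D_ur=0$, and hence $E[\delta(u)\mid r]=0$. By (3.2),
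$$\delta(u)=\int_{A_N}\big(G_xL(\mathbf n(g)_x)-Y_x\big)dx+o_*(\sqrt N),$$
where
$$Y_x=\langle(f_1)_x,h^x\rangle+\langle f_2,\partial^\alpha g\rangle-\frac{\varepsilon^2}2\sum_i(f_3g)(x_i-x)\zeta_i^2 .$$
The variables $Y_x$ have variance $O(\varepsilon^2)$ and are independent at distances greater than $2R$. Since $E\delta(u)=0$, it follows that $N^{-1/2}\delta(u)-Q(f,\mathbf n(g))\to0$ in $L^2$.

(b) By (4.1), the integrand of $T$ differs from $L(\mathbf o^{(n)}_x)L(\mathbf o'^{(n)}_x)$ by a variable of size $\tilde O(\varrho)$ that depends only on increments in $[x-R,x+R]$. Cut $A_N$ into unit intervals, and group them into boundedly many families with disjoint windows. By Lemma 1, the variance of the difference is at most
$$n^{o(1)}N^{(4H-2)_+}\varrho^2 .$$
This tends to zero. Indeed, $\varrho$ is polynomially small, and for $H\ge1/2$ we have $\varrho\asymp N^{-H}$ and $4H-2<2H$. ∎

Write $\|\Lambda\|_q^2=\int q|\Lambda|^2d\omega$.

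**Lemma 6.** For $\Lambda$ as in Section 3, there is a random $k\in L^2(\mathbb R)$, linear in $(B,B^\perp)$, such that
$$E|k|^2\le CN\|\Lambda\|_q^2+o(N),\qquad \sup_{0\le x\le N}E\big(U^\Lambda_x-\langle\kappa_x,k\rangle\big)^2\le C\|\Lambda\|_q^2 .$$
Here $C$ depends only on $\theta$.

*Proof.* Split $\Lambda$ at $|\omega|=1$. The high frequencies contribute variance at most $C\|\Lambda\|_q^2$ to $U_x^\Lambda$. The low frequencies contribute $\int_0^xG$, where $G$ is stationary with spectral density $s(\omega)=|\omega|^{2-2\alpha}|\Lambda|^21_{|\omega|\le1}$ with respect to $d\omega/2\pi$.

Define $\hat k=(-i\omega)^{\alpha-1}\widehat{G1_{[0,N]}}$. Then $\langle\kappa_x,k\rangle=\int_0^xG$ for $x\in[0,N]$. Let $F_N$ be the Fejér kernel, which satisfies $F_N(\omega)\le CN/(1+N^2\omega^2)$. Since $|2\alpha-2|<1$,
$$E|k|^2=\frac N{2\pi}\int s\cdot\big(F_N*|\cdot|^{2\alpha-2}\big)\le CN\int s(\omega)\big(|\omega|+N^{-1}\big)^{2\alpha-2}d\omega .$$
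The region $|\omega|\ge1/N$ contributes at most $CN\|\Lambda\|_q^2$. The rest contributes $O(\log^2N)$. ∎

Let $\Delta_n(\theta)$ denote the normalized score. It is the function of $r$ characterized by
$$\Gamma_n(\theta)^\top\nabla_\theta E_\theta F(r)=E_\theta[F(r)\Delta_n(\theta)]\qquad(F\in C_c^\infty).$$

**Lemma 7.** The score exists in $L^2$, and $\operatorname{Var}_{\theta_n}\Delta_n(\theta_n)\to\mathcal I(\theta)$. For each $a\in\mathbb R^3$ and $\iota>0$ there is a quadratic statistic $T$, with test functions depending only on $(\theta,a,\iota)$, such that
$$\limsup_n\big\|a^\top\Delta_n(\theta_n)-(T-E_{\theta_n}T)\big\|_{L^2(P^n_{\theta_n})}\le\iota .$$

*Proof.* Here $C$ depends only on $\theta$ and $a$, and it is enough to prove the bound with $C\iota$. We have
$$\sqrt N\,\Gamma_n(\theta_n)a=(a_1',\,a_2'+a_1'\log N,\,a_3')\quad\text{with }a'\to a.$$
Let $\Lambda'$ and $\Lambda$ be the multipliers (1.1) for $(a',\theta_n)$ and $(a,\theta)$ respectively.

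*Step 1: a weight for the score.* Choose a Hermitian $\Lambda^\circ\in C_c^\infty(\mathbb R\setminus\{0\})^2$ with $\|\Lambda-\Lambda^\circ\|_q\le\iota$. Let $\hat f=(\Lambda_1^\circ,\Lambda_2^\circ,0)$. Choose a real even $\hat\jmath\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to 1 on the support of $\Lambda^\circ$. Put $\mathbf j=(0,j,0)$ and
$$k^\circ=\int_{-N^{1/4}}^{N+N^{1/4}}L(f_x)\,j_x\,dx .$$

Fourier transformation gives $\int_{\mathbb R}L(f_x)\langle\kappa_y,j_x\rangle dx=U_y^{\Lambda^\circ}$. Also $\langle\kappa_y,j_x\rangle=g(y-x)-g(-x)$, where $\hat g=(-i\omega)^{-\alpha}\hat\jmath$ and $g$ is a Schwartz function. Hence $\langle\kappa_y,k^\circ\rangle-U^{\Lambda^\circ}_y\to0$ in $L^2$, uniformly for $y\in[0,N]$.

Take $k^1$ from Lemma 6 applied to $\Lambda'-\Lambda^\circ$. Set
$$k=k^\circ+k^1,\qquad Z_i=\langle\kappa_{x_i},k\rangle-U^{\Lambda'}_{x_i},\qquad h_i=-\tfrac\varepsilon2\zeta_iZ_i .$$
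Then $k=O_*(\sqrt N)$, and the $Z_i$ are Gaussian with $EZ_i^2\le C\iota^2+o(1)$. Lemma 2(b) gives a field
$$u=(0,k^\circ)+[h,k^1]+o_*(\sqrt N)\quad\text{with}\quad D_ur=\dot r .$$
By duality, the score exists and $a^\top\Delta_n(\theta_n)=N^{-1/2}E[\delta(u)\mid r]$.

The field $[h,k^1]$ is a polynomial of degree at most two, so
$$E\,\delta([h,k^1])^2\le3E\big|[h,k^1]\big|^2\le N(C\iota^2+o(1)).$$
Finally, $\delta(0,k^\circ)=\sqrt N\,Q(f,\mathbf j)+O_{L^2}(N^{1/4})$. Therefore
$$\limsup_n\big\|a^\top\Delta_n(\theta_n)-E[Q(f,\mathbf j)\mid r]\big\|_{L^2}\le C\iota.\tag{5.1}$$

*Step 2: projection.* At each frequency, let $\Pi$ be the orthogonal projection of $\mathbb C^3$ onto the span of $(1,0,0)$ and $(0,(i\omega)^{-\alpha},1)$. Its kernel is spanned by $(0,(-i\omega)^\alpha,-1)$. Thus
$$\Pi f=\mathbf o(\chi,\varphi),\qquad(1-\Pi)f=\mathbf n(g),$$
for real functions $\chi,\varphi,g$ whose transforms lie in $C_c^\infty(\mathbb R\setminus\{0\})$. The same holds for $\mathbf j$.

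Approximate $\chi$, $g$ and the second primitive of $\varphi$ by $C_c^\infty$ functions in the Schwartz topology. This gives triples $\mathbf o,\mathbf n,\mathbf o',\mathbf n'$ to which Lemma 5 applies. Their transforms are arbitrarily close in $L^4$ to those of $\Pi f$, $(1-\Pi)f$, $\Pi\mathbf j$ and $(1-\Pi)\mathbf j$. By Lemma 4,
$$Q(f,\mathbf j)=Q(\mathbf o,\mathbf o')+Q(\mathbf o,\mathbf n')+Q(\mathbf o'+\mathbf n',\mathbf n)$$
up to an error whose limiting $L^2$ norm is at most $\iota$. Lemma 5 and (5.1) now give the approximation by $T-ET$.

*Step 3: the variance.* The projection $\Pi$ fixes $(1,0,0)$, and $|\Pi(0,1,0)|^2=q$. So the integrand of Lemma 4 for the pair $(\Pi f,\Pi\mathbf j)$ is
$$q|\Lambda_1^\circ|^2+q^2|\Lambda_2^\circ|^2+q^2(\Lambda_2^\circ)^2 .$$
Its imaginary part is odd, and its real part is the integrand in (1.2) for $\Lambda^\circ$. Letting $\iota\to0$ identifies the limiting variance. ∎

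## 6. Proof of Theorem 1

### 6.1 A uniform approximation

Let $\mathcal B_n(\theta)$ be the closed ball of radius $(\log n)^{-2}$ around $\theta$. For $\theta'\in\mathcal B_n(\theta)$ we have
$$N_n(\theta')/N_n(\theta)\to1,\qquad \Gamma_n(\theta')^{-1}\Gamma_n(\theta)\to\mathrm{Id},$$
uniformly for $\theta$ in compact sets.

Lemma 7 holds along every sequence $\theta_n\to\theta$. So each $\theta$ has a neighborhood, and a tolerance for $N/N_n$, within which one choice of test functions gives error at most $2\iota$ for all large $n$. Cover a compact set by finitely many such neighborhoods with halved radii. Then let $\iota$ decrease and the compact set increase slowly enough with $n$.

This gives triples $T_{n,\theta}$ of quadratic statistics, computed at scale $N_n(\theta)$, such that
$$\sup_{\theta'\in\mathcal B_n(\theta)}\big\|\Delta_n(\theta')-(T_{n,\theta}-E_{\theta'}T_{n,\theta})\big\|_{L^2(P^n_{\theta'})}\to0\tag{6.1}$$
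uniformly for $\theta$ in compact sets.

Consider a segment $\theta_s=\theta+s\Gamma_n(\theta)a$ inside such a ball, with laws $P_s$. The definition of the score gives
$$E_{s'}F-E_0F=\int_0^{s'}E_s[F\Delta^{(s)}]\,ds,\qquad \Delta^{(s)}=\big(\Gamma_n(\theta_s)^{-1}\Gamma_n(\theta)a\big)^\top\Delta_n(\theta_s).\tag{6.2}$$
A monotone class argument extends (6.2) to bounded measurable $F$. Truncation extends it to all $F$ with $\sup_sE_sF^2<\infty$.

### 6.2 Local asymptotic normality

Take the segment in direction $a_n$. Put $T=a^\top(T_{n,\theta}-E_\theta T_{n,\theta})$ and $c=a^\top\mathcal Ia$. By (6.1) and (6.2), $E_sT=sc+o(1)$ uniformly in $s$. Hence
$$\sup_{0\le s\le1}E_s|\Delta^{(s)}-(T-sc)|^2\to0 .$$

Fix $M$ and consider the measures $\mu_s=1_{|T|\le M}\,e^{-sT+s^2c/2}P_s$. By (6.2) and the product rule,
$$\|\mu_1-\mu_0\|_{TV}\le C_M\int_0^1E_s|\Delta^{(s)}-T+sc|\,ds\to0 .$$
The statistic $T$ is tight under both $P_0$ and $P_1$. It follows that
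$$\log(dP_1/dP_0)=T-c/2+o_{P_0}(1).$$
It also follows that every limit law of $T$ under $P_0$ satisfies $Ee^{T-c/2}=1$.

By (6.1), $T=a^\top\Delta_n(\theta)+o_P(1)$. Since $a$ is arbitrary, every limit law of the tight sequence $\Delta_n(\theta)$ has the Laplace transform of $\mathcal N(0,\mathcal I)$. This proves (i).

### 6.3 A pilot estimator

Cut $[0,1]$ into $M$ equal blocks, where $M=\lfloor n^{1/4}\rfloor$ or $M=2\lfloor n^{1/4}\rfloor$. Let $c_j$ be the mean of $r_i^2$ in block $j$. The bounds (2.1) and (2.3) also hold with $N=M$. As in Lemma 3, they give
$$\log c_j=M\int_{\text{block }j}V_t\,dt+\tilde O\big(M^{-2H}+n^{-H}+(M/n)^{1/2}\big).$$
The error is $\tilde O(M^{-H}n^{-\gamma})$ for some $\gamma>0$.

Let $D_j=M^H(\log c_j-\log c_{j-1})$. Let $D_j'$ be $\sqrt{M/c_j}$ times the sum of the observed price increments in block $j$. Up to $\tilde O(n^{-\gamma})$, the pair $(D_j,D_j')$ equals
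$$\Big(b\int_0^1(U_{j+y}-U_{j-1+y})\,dy,\ \ B_{j+1}-B_j\Big).$$
This is a stationary Gaussian sequence with polynomially decaying covariances. Its first component has variance $\eta^2c(H)$, where $c$ is smooth and positive. The covariance of its two components is $\eta\rho/\Gamma(\alpha+2)$.

The empirical means of $D_j^2$ and $D_jD'_j$ therefore converge at a polynomial rate. Comparing the means of $(\log c_j-\log c_{j-1})^2$ for the two values of $M$ estimates $H$. The two moment formulas then estimate $\eta$ and $\rho$. The resulting pilot has error $O_P(n^{-\gamma'})$ for some $\gamma'>0$.

### 6.4 The efficient estimator

Round the pilot to a grid of mesh $(\log n)^{-3}$, and call the result $\bar\theta$. This is Le Cam's discretization. For each grid point put $T=T_{n,\bar\theta}$ and $\mu(\theta')=E_{\theta'}T$, holding the grid point fixed. Let $\hat\theta_n$ minimize $|T-\mu(\theta')|$ over $\theta'\in\mathcal B_n(\bar\theta)$. All statistics used are invariant under rescaling of the returns, so $v_0$ is not needed.

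With probability tending to one, $\bar\theta$ is one of boundedly many grid points within $2(\log n)^{-3}$ of $\theta$. We may therefore treat it as deterministic. By (6.1) and (6.2), uniformly over the ball,
$$\mu(\theta+\Gamma_n(\theta)a)-\mu(\theta)=(\mathcal I+o(1))a .$$
Also $T-\mu(\theta)=\Delta_n(\theta)+o_P(1)$.

The choice $a=\mathcal I^{-1}\Delta_n(\theta)$ shows that the minimum is $o_P(1)$. Consequently
$$(\mathcal I+o_P(1))\,\Gamma_n(\theta)^{-1}(\hat\theta_n-\theta)=\Delta_n(\theta)+o_P(1),$$
which proves (ii). For the submodels, keep only the relevant coordinates of $a$ and $T$. ∎

## 7. Proof of Theorem 2

Let $1_-$ be the indicator of $(-\infty,0]$. For $w\in C_c^\infty(-\infty,0)$ with $\int w=1$, put $k_w=-\int w(y)\kappa_y\,dy$. This function is supported in $(-\infty,0]$, and $\hat k_w=(1-\hat w)(i\omega)^{-\alpha}$.

The next lemma is a form of the classical Wiener–Hopf solution and of the Yovits–Jackson error formula.

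**Lemma 8.** For each $\iota>0$ there are such a $w$ and a $g\in C_c^\infty(\mathbb R)$ for which the following four quantities are at most $\iota$:
$$|k_w-1_-\partial^\alpha g|,\qquad|w-1_-g|,\qquad\big||k_w|^2+|w|^2-p_H\big|,\qquad|g(0)-p_H|.\tag{7.1}$$

*Proof.* Identify $L^2(-\infty,0)$ with the Hardy space $\mathbb H^2$ of $\operatorname{Re}z>0$ by $f\mapsto\int e^{zs}f(s)\,ds$. We use standard facts about outer functions [9]. Real approximants are obtained at the end by taking real parts. Define
$$F(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{z\log(1+\omega^{-2\alpha})}{z^2+\omega^2}\,d\omega\Big),\qquad\Phi=z^\alpha F,\qquad W=1-1/F .$$
The functions $F$ and $\Phi$ are outer, and $|F|\ge1$. On the boundary, $|F|^2=1+|\omega|^{-2\alpha}$ and $|\Phi|^{-2}+|F|^{-2}=1$. Hence $|\Phi|^{-2}+|W|^2=2\operatorname{Re}W$ there.

As $z\to+\infty$,
$$zW(z)\to\frac1\pi\int_0^\infty\log(1+\omega^{-2\alpha})\,d\omega=p_H .$$
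By the Poisson formula, this limit also equals $\frac1\pi\int_{\mathbb R}\operatorname{Re}W(i\omega)\,d\omega$. So $\mathbf e=(1/\Phi,W)$ lies in $\mathbb H^2\times\mathbb H^2$ and has squared norm $p_H$.

Let $\mathcal O=\{(K_1,K_2)\in\mathbb H^2\times\mathbb H^2:K_2=-z^\alpha K_1\}$. The map $G\mapsto(-G/\Phi,\,G/F)$ is an isometry of $\mathbb H^2$ onto $\mathcal O$. The inner product of this vector with $\mathbf e$ is $-\frac1{2\pi}\int GW\,d\omega$, which vanishes because $GW\in\mathbb H^1$. Thus $\mathbf e\perp\mathcal O$.

Any pair orthogonal to all the pairs $(1_-\partial^\alpha g,1_-g)$ lies in $\mathcal O$. Hence these pairs approximate $\mathbf e$.

Next, $(k_w,w)-\mathbf e\in\mathcal O$. Adding to $w$ a function $\varphi\in C_c^\infty(-\infty,0)$ of integral zero changes the corresponding $G$ by $F$ times the transform of $\varphi$. This operation is continuous for the norm $|\varphi|+\int(1+|s|)|\varphi(s)|\,ds$.

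We may therefore pass to the limit and use the left translates of $(1+s)e^s1_-(s)$. They give the functions $e^{-yz}zF(z)/(1+z)^2$ for $y\ge0$. Since $zF/(1+z)^2$ is an outer function in $\mathbb H^2$, these span a dense subspace by the Beurling–Lax theorem. So the pairs $(k_w,w)$ also approximate $\mathbf e$.

Finally, $g(0)=\langle k_w,\partial^\alpha g\rangle+\langle w,g\rangle$, which is close to $|\mathbf e|^2=p_H$. ∎

Take $N=N_n(\theta)$ and $x=Nt$, so that $\varsigma=1$ and $\Sigma_n=\varepsilon^2p_H$. In this section $r$ contains only the returns with $x_{i+1}\le x$, and constants multiplying $\iota$ depend only on $\theta$.

Choose $w,g$ from Lemma 8, and choose $\chi\in C_c^\infty(-\infty,0)$ with $|\chi-k_w|\le\iota$. Define the filter
$$\tilde V=\log c_x+\varepsilon\big(\hat y_x(w)+\beta\hat B_x(\chi)\big).\tag{7.2}$$
By Lemma 3, its normalized error is
$$Z:=(V_x-\tilde V)/\varepsilon=L\big((\beta(k_w-\chi),\,k_w,\,-w)_x\big)+o_{L^2}(1).$$

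Use the field $[h^x,k^x]$ of Section 3, with the sum restricted to the observed returns and with $\partial^\alpha g$ replaced by $1_-\partial^\alpha g$. Estimate (3.3) still holds for $0\le y\le x$, since $\kappa_y$ vanishes to the right of $y$. Lemma 2(a) with $A=1$ gives a field $u$ such that
$$D_ur=0,\qquad D_uU_x=g(0)+o_{L^2}(1),\qquad\delta(u)=L\big((1_-\mathbf n(g))_x\big)+o_{L^2}(1).$$
By (7.1), each of
$$\|Z-\delta(u)\|_{L^2},\qquad\|D_uU_x-p_H\|_{L^2},\qquad|EZ^2-p_H|$$
has limit superior at most $C\iota$.

Since $E[\delta(u)\mid r]=0$, we also have $\limsup\|E[Z\mid r]\|_{L^2}\le C\iota$. Now
$$\varepsilon^{-2}E(V_t-\hat V_t)^2=EZ^2-E\big(E[Z\mid r]\big)^2 .$$
Letting $\iota\to0$ proves the statements about mean squared error.

Let $\Upsilon(z,r)$ be smooth and compactly supported in $\{c_x>0\}$, with $|\Upsilon|\le1$. Let $\bar\Upsilon(r)$ be its mean in $z$ under $\mathcal N(0,p_H)$. The Stein equation
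$$p_H\,\partial_zf-zf=\Upsilon-\bar\Upsilon\tag{7.3}$$
has a solution with $|f|,|\partial_zf|,|zf|\le C$ [15, Ch. 3]. This solution is smooth in $(z,r)$ with bounded gradient.

Since $D_ur=0$, duality gives $E[\partial_zf(Z,r)\,D_uU_x]=E[f(Z,r)\delta(u)]$. Therefore
$$|E\Upsilon(Z,r)-E\bar\Upsilon(r)|\le C\iota+o(1),$$
uniformly in $\Upsilon$. Taking the supremum bounds the expected total variation distance between $\mathrm{Law}(Z\mid r)$ and $\mathcal N(0,p_H)$. Moving the center to $E[Z\mid r]$ costs at most $C\iota+o(1)$. Let $\iota\to0$. ∎

## 8. Proof of Theorem 3

Fix $\iota>0$ and take $w,g$ from Lemma 8. Fix a level $v$ and a bounded interval $O\ni v$ on which $|J/J(v)-1|\le\iota$. Rescale with $N=(nb^2J(v))^\nu$, so that $\varepsilon^2mJ(v)=1$. Put $x=Nt$, and write $V_*$ for the value to be estimated.

*Integration by parts.* Let $s_i^2$ be the average of $e^{\psi(V)}$ on $I_i$. Given $V$ and the times, the variables $\zeta_i:=r_i/s_i$ are independent standard normals. The log-likelihood of the data given $V$ is
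$$\sum_{0<x_i\le x}\ell(V_{x_i})-m\int_0^x\lambda(V)-\frac12\sum_{x_{i+1}\le x}\big(\log s_i^2+r_i^2/s_i^2\big).$$
In this section $\xi(g)$ denotes its derivative in the direction $\varepsilon g_x$:
$$\xi(g)=\varepsilon\Big[\sum g_x(x_i)\ell'(V_{x_i})-m\int_0^xg_x\lambda'(V)+\frac12\sum\gamma_i(g)(\zeta_i^2-1)\Big].$$
Here $\gamma_i(g)$ is the average of $g_x\psi'(V)$ on $I_i$ with weight $e^{\psi(V)}$.

The variable $\xi(g)$ is bounded in $L^2$ and is centered given $V$. The Poisson variance formula and continuity of $V$ give
$$E[\xi(g)^2\mid V]\to\frac{J(V_*)}{J(v)}\,|1_-g|^2\quad\text{a.s.}\tag{8.1}$$

Shifting $B^\perp$ in the direction $(1_-\partial^\alpha g)_x$ moves $V$ by $\varepsilon g_x$ on $[0,x]$. Integrate by parts in this one Gaussian coordinate, holding the data fixed. For any statistic $\tilde V$ and $Z=(V_*-\tilde V)/\varepsilon$, we obtain
$$g(0)\,E\,\partial_zf(Z,\text{data})=E[f(Z,\text{data})\,\Xi],\qquad\Xi=B^\perp\big((1_-\partial^\alpha g)_x\big)-\xi(g).\tag{8.2}$$
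This holds whenever $f$ is measurable and $C^1$ in $z$, with $f$ and $\partial_zf$ bounded.

*The filter.* Put $\bar v=\psi^{-1}(\log c_x)$, or $\bar v=v$ if this is undefined. Then $\bar v-V_*=O_P(\varepsilon)$. With $w_i=w(x_i-x)$, and summing over observed returns, define
$$\hat\xi=\varepsilon\sum_iw_i\Big[\ell'(\bar v)+\tfrac12\psi'(\bar v)\big(r_i^2e^{-\psi(\bar v)}-1\big)\Big]-\varepsilon m\lambda'(\bar v),\qquad\tilde V=\bar v+\varepsilon\frac{J(v)}{J(\bar v)}\hat\xi .$$
With probability tending to one, $\hat\xi-\xi(w)$ is the sum of the following three terms:
$$\varepsilon\Big[\sum w_i\big(\ell'(\bar v)-\ell'(V_{x_i})\big)-m\int w_x\big(\lambda'(\bar v)-\lambda'(V)\big)\Big],$$
$$\frac\varepsilon2\sum\big(w_i\psi'(\bar v)-\gamma_i(w)\big)(\zeta_i^2-1),\qquad\frac\varepsilon2\psi'(\bar v)\sum w_i\zeta_i^2\big(s_i^2e^{-\psi(\bar v)}-1\big).$$

In the first two terms, split the coefficients at their values at $V_*$ and take variances conditional on $V$. This shows that the second term is $o_P(1)$. It also allows us to replace the sum in the first term by its compensator, which leaves
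$$\varepsilon m\,\ell'(\bar v)\int w_x\big(\lambda(V)-\lambda(\bar v)\big)+o_P(1).$$

For the third term, the measures $m^{-1}\sum\zeta_i^2\delta_{x_i-x}$ converge weakly in probability on $[-R,0]$ to $\lambda(V_*)$ times Lebesgue measure. Also $(V_{x+\cdot}-\bar v)/\varepsilon$ is tight in $C[-R,0]$. Taylor expansion in the first and third terms now gives
$$\hat\xi=\xi(w)+\frac{J(V_*)}{\varepsilon J(v)}\int w_x(V-\bar v)+o_P(1).$$
Consequently $Z-\Xi=\Xi'+o_P(1)$, where
$$\Xi'=B^\perp\big((k_w-1_-\partial^\alpha g)_x\big)+\xi\Big(g-\frac{J(v)}{J(V_*)}w\Big).$$

The first term of $\Xi'$ is jointly Gaussian with $V_*$. Their correlation tends to zero, because $\kappa_x(x+\cdot)/|\kappa_x|$ is a dilation of a fixed function and so tends weakly to zero. Together with (7.1) and (8.1), this yields
$$\limsup_nE\big[1_{V_*\in O}|\Xi'|\big]\le C\iota\,P(V_*\in O).$$

*Conclusion.* Let $|\Upsilon|\le1$ be continuous in $z$, measurable in the data, and zero unless $\bar v\in O$. By (7.3) and (8.2),
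$$|E(\Upsilon-\bar\Upsilon)|\le C\,E\Big[1_{\bar v\in O}\big(\iota+\min\{|Z-\Xi|,\,1+|\Xi|\}\big)\Big]\le C\iota\,P(V_*\in O)+o(1).$$
The last step uses the uniform integrability of $\Xi$, and $C$ depends only on $H$.

So on $\{V_*\in O\}$, the expected total variation distance between the filter and $\mathcal N(\tilde V,\varepsilon^2p_H)$ is at most $C\iota P(V_*\in O)+o(1)$. Replacing $J(v)$ by $J(\tilde V)$ in the variance has a cost of the same order.

Partition a set that contains $V_*$ with probability at least $1-\iota$ into finitely many such intervals. Select among their filters with any consistent estimate of $V_*$. The total error is at most $C\iota+o(1)$. Let $\iota\to0$ slowly with $n$. ∎

## 9. Proof of Proposition 4

Let $Y$ be the density of the new law of $(V,X)$ on $[0,t]$. Approximate $Y$ in $L^1$ by a bounded continuous function $G\ge0$ of finitely many coordinates $V_s,X_s$. Each coordinate is consistently estimated from the data. Substituting the estimates gives uniformly bounded statistics $G_n$ with $E|G_n-G|\to0$.

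It follows that $Y_n=E[Y\mid\mathcal G^n_t]$ converges to $Y$ in $L^1$. The measures $Y\cdot P$ and $Y_n\cdot P$ give the data the same law, and the second has the same filter as $P$. So the expected total variation distance between the old and new filters tends to zero. Convergence in probability is preserved by absolute continuity, which proves the filtering claims.

For the estimator, take $t=1$. The estimates of the coordinates remain consistent along $\theta_n=\theta+\Gamma_n(\theta)a$, and the coordinates depend continuously on $\theta$ in probability. Thus $E_{\theta_n}G_n\to E_\theta G$.

By Theorem 1(i) and Le Cam's third lemma, every joint limit $(G,\Delta)$ of $(G_n,\Delta_n(\theta))$ under $P_\theta^n$ satisfies
$$E\big[G\,e^{a^\top\Delta-a^\top\mathcal Ia/2}\big]=EG\qquad\text{for all }a .$$
So $\Delta$ has law $\mathcal N(0,\mathcal I)$ under the measure weighted by $G/EG$. Letting $G\to Y$ in $L^1$ shows that $\Delta_n(\theta)$ keeps its limit law under the new measure. The expansion in Theorem 1(ii) is preserved by absolute continuity. ∎
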